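\documentclass[11pt,reqno]{article}
\usepackage[british]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\tV}{\tilde V}
\newcommand{\tD}{\tilde D}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\begin{document}

\title{A short construction of asymptotically cylindrical\\
manifolds with holonomy $\Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

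\begin{abstract}
We give a short proof of Kovalev's theorem producing asymptotically
cylindrical 8-manifolds with holonomy $\Spin(7)$ from K\"ahler 4-orbifolds
with an anticanonical divisor and an antiholomorphic involution. The torsion
is removed by a contraction in $L^2$, which works on any complete manifold of
bounded geometry. Exponential decay follows from a scalar differential
inequality and holds at a better rate than was known. Neither step uses
weighted spaces or Hodge theory on a non-compact manifold.
\end{abstract}

A Riemannian 8-manifold has holonomy contained in $\Spin(7)$ when its metric
is induced by a closed 4-form modelled at each point on the Cayley form.
Metrics whose holonomy is the whole group were found locally by
Bryant~\cite{Br}, on complete manifolds by Bryant and Salamon~\cite{BS} and on
compact manifolds by Joyce~\cite{Jo1,Jo2}. The first examples with a
cylindrical end are due to Kovalev~\cite{Ko}. He divides an asymptotically
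cylindrical Calabi--Yau 4-orbifold by an antiholomorphic involution, resolves
the singular points as in~\cite{Jo2} and perturbs the result to a torsion-free
$\Spin(7)$-structure.

The proof in~\cite{Ko}, like that of its $G_2$ precursor~\cite{KN}, relies on
the Hodge theory of exponentially decaying forms. This is used to run Joyce's
iteration, with six estimates carried through the induction. The iteration
loses the exponential decay. To recover it, the equation on the end is turned
into a flow on a Banach manifold and analysed near a hyperbolic fixed point.
Finally, the holonomy is found by a study of bounded harmonic 2-forms.

In this paper we prove Kovalev's construction theorem
\cite[Theorem~5.9]{Ko} and his existence theorem \cite[Theorem~4.1]{Ko} without
these tools; see Theorem~\ref{main} and Corollary~\ref{scaled}. The linearized
equation is solved by an orthogonal projection in $L^2$, with a bound that is
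the same on every manifold. The non-linear equation then yields to the
contraction principle in the $L^2$ metric. On the end, the correction is a
closed and almost anti-self-dual 4-form, and Stokes' theorem forces any such
form in $L^2$ to decay exponentially. The holonomy is determined by letting a
parallel form tend to its limit at infinity. The one substantial existence
result that we quote, as does~\cite{Ko}, is the solution of the Calabi problem
on a cylindrical end (Theorem~\ref{CY}).

Several ideas are borrowed. The perturbation equation, the norms $L^2$ and
$L^{10}$ and the model for the resolution are Joyce's~\cite{Jo2,Jo3}. The
operator in Lemma~\ref{linear} is an $L^2$ version of the linear step
in~\cite{Jo3,Ko}, akin to the Beurling transform on middle-degree
forms~\cite{DS,IM}. Contracting in a weak norm on a ball of a stronger norm is
a familiar device from~\cite{Ka}. The decay argument imitates the Chern--Simons
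estimate for instantons on a tube \cite[Chap.~4]{Do}. A different energy
argument gives exponential decay on ALC $G_2$-manifolds in~\cite{FHN}, and
compact $\Spin(7)$-orbifolds with more general singularities are resolved
in~\cite{Ma} using weighted H\"older spaces.

One clause of \cite[Theorem~5.9]{Ko} needs a proviso. It takes the K\"ahler
class on the divisor $D$ to be restricted from the original orbifold $V$, and
its proof needs this class to extend to a K\"ahler class on a blow-up of~$V$.
We prove the clause whenever the extension exists. This includes a smooth
blow-up centre of any multiplicity, any ample $D$, and all the examples
of~\cite{Ko}. For centres with intersecting components there is an obstruction
to the extension (Remark~\ref{obstruction}). Where it occurs, we obtain classes
arbitrarily close to the given one but not that class itself. The other
assertions of the theorem are proved in all cases.

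We recall the necessary facts on $\Spin(7)$-structures in \S\ref{structures}.
The decay estimate is proved in \S\ref{ends}, the holonomy criterion in
\S\ref{holonomy} and the existence theorem in \S\ref{existence}. The
construction is carried out in \S\ref{orbifolds}, and \S\ref{example} gives an
example.

\section{Preliminaries on $\Spin(7)$-structures}\label{structures}

Let $\omega_0$ and $\theta_0$ be the standard K\"ahler form and complex volume
form of $\C^4=\R^8$. The stabilizer of
$\Phi_0=\frac12\omega_0^2+\Re\theta_0$ in $GL(8,\R)$ is
$\Spin(7)\subset SO(8)$. A \emph{$\Spin(7)$-structure} on an oriented
8-manifold is a smooth 4-form $\Phi$ that equals $\Phi_0$ in some oriented
frame at each point. It determines a metric $g(\Phi)$, a Hodge star $*$ and a
Levi--Civita connection~$\nabla$. We use three standard facts, for which see
\cite[\S 10.5]{Jo3} and~\cite{Br,Fe}.

\begin{enumerate}
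\item[(S1)] The tensor $\nabla\Phi$ is a universal linear function of $d\Phi$.
Thus $g(\Phi)$ has holonomy in $\Spin(7)$ if $d\Phi=0$, in which case $\Phi$
is called \emph{torsion-free}.
\item[(S2)] Projection along the normal spaces is a smooth
$GL_+(8,\R)$-equivariant retraction $\Theta$ from a neighbourhood of the orbit
$GL_+(8,\R)\cdot\Phi_0$ onto the orbit. The space $\Lambda^4_-$ of
anti-self-dual forms is tangent to the orbit at~$\Phi_0$.
\item[(S3)] By Berger's classification, a connected Riemannian holonomy group
properly contained in $\Spin(7)$ is conjugate into $G_2$ or $SU(4)$. It
therefore fixes a non-zero 1-form or 2-form.
\end{enumerate}

Given $\Phi$ and a pointwise small anti-self-dual 4-form $\eta$, define
$F(\eta)$ by
\begin{equation}\label{F}
\Theta(\Phi+\eta)=\Phi+\eta-F(\eta).
\end{equation}
In a frame adapted to $\Phi$, this $F$ is a fixed smooth map. By (S2) it
vanishes to second order at~$0$. Hence, with a universal constant~$C$,
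\begin{align}
|F(\eta)-F(\eta')|&\le C(|\eta|+|\eta'|)\,|\eta-\eta'|,\label{F1}\\
|dF(\eta)|&\le C\bigl(|\eta|\,|\nabla\eta|+|\eta|^2|d\Phi|\bigr).\label{F2}
\end{align}
For \eqref{F2}, let $\nabla'$ be the projection of $\nabla$ to a
$\Spin(7)$-connection. Then $\nabla'F(\eta)=DF_\eta(\nabla'\eta)$, and
$|\nabla'-\nabla|\le C|d\Phi|$ by (S1).

\section{Closed 4-forms on a cylindrical end}\label{ends}

Suppose that $M$ is the union of a compact piece and an end
$[0,\infty)\times Y$, where $Y$ is a closed 7-manifold, and let $t$ be the
first coordinate. A $\Spin(7)$-structure $\Phi$ on $M$ is \emph{asymptotically
cylindrical} if, for some $\delta_M>0$, it differs by $O(e^{-\delta_Mt})$,
with all derivatives, from a translation-invariant structure with metric
$dt^2+g_Y$. We call $(Y,g_Y)$ the \emph{cross-section}. Define $\delta_Y>0$ by
letting $\delta_Y^2$ be the least positive eigenvalue of the Hodge Laplacian
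on forms on~$Y$.

\begin{prop}\label{decay}
Let $\xi$ be a smooth closed 4-form in $L^2$ on the Riemannian product
$[t_0,\infty)\times Y$. Suppose that $|\xi+*\xi|\le o(1)|\xi|$ as
$t\to\infty$, uniformly on~$Y$. Then
$\|\xi\|_{L^2([T,\infty)\times Y)}=O(e^{-\delta T})$ for every
$0<\delta<\delta_Y$.
\end{prop}

\begin{proof}
Orient $Y$ so that $dt\we\vol_Y$ is positive, and write
$\xi=dt\we a(t)+b(t)$ with $a\in\Omega^3(Y)$ and $b\in\Omega^4(Y)$. The
hypotheses give
\[
d_Yb=0,\qquad \dot b=d_Ya,\qquad |a+*_Yb|\le o(1)|b|.
\]
The harmonic part of $b(t)$ is constant and square-integrable in $t$, so it is
zero. Thus $b=d_Y\beta$ for a unique coexact $\beta(t)$, and
$\|\beta\|\le\delta_Y^{-1}\|b\|$ in the norm of $L^2(Y)$. Put
$c(t)=\int_Y\beta\we d_Y\beta$. Since $\dot\beta-a$ is closed, Stokes' theorem
gives
\begin{equation}\label{CS}
\dot c=2\int_Y\dot\beta\we b=2\int_Ya\we b=-(2+o(1))\|b\|^2,
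\qquad\text{while}\qquad |c|\le\delta_Y^{-1}\|b\|^2 .
\end{equation}
So $c$ is integrable and eventually non-increasing, and hence tends to $0$
through non-negative values. Now \eqref{CS} gives $\dot c\le-2\delta c$ for
large $t$, and $c=O(e^{-2\delta t})$. Finally,
$\int_T^\infty\|b\|^2dt\le c(T)$ and $|\xi|\le2|b|$ for large $T$ and~$t$.
\end{proof}

\section{Holonomy from the cross-section}\label{holonomy}

The following criterion is a special case of one due to Nordstr\"om (see
\cite[Theorem~3.2]{Ko}). For the cross-sections that we need, it has a direct
proof.

\begin{prop}\label{hol}
Let $(D,\omega_D)$ be a compact simply-connected Ricci-flat K\"ahler 3-fold
with a free antiholomorphic isometric involution $\rho$. Let
$Y=(S^1\times D)/\rho$, where $\rho$ acts on $S^1$ by
$\vartheta\mapsto-\vartheta$. Then $Y$ has holonomy $\Z_2\ltimes SU(3)$. If a
simply-connected manifold $M$ has a torsion-free asymptotically cylindrical
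$\Spin(7)$-structure with cross-section $Y$, then its holonomy is $\Spin(7)$.
\end{prop}

\begin{proof}
By the Beauville--Bogomolov decomposition~\cite{Be}, $D$ has holonomy $SU(3)$.
Choose its parallel complex volume form so that $\rho^*\theta_D=\bar\theta_D$.
The holonomy of $Y$ is then generated by $SU(3)$ and the map that reverses
$\partial_\vartheta$ and is complex conjugation in an $SU(3)$-frame of~$D$.
This proves the first claim.

Let $\alpha$ be a parallel 1-form or 2-form on $M$. It has constant length, so
its covariant derivative in the product metric decays exponentially.
Therefore $\alpha$ converges along the end to a parallel form $\alpha_\infty$
of the same length on $\R\times Y$. Lift $\alpha_\infty$ to
$\R\times S^1\times D$. The parallel 1-forms and 2-forms there are spanned by
\[
dt,\qquad d\vartheta,\qquad dt\we d\vartheta,\qquad\omega_D ,
\]
and $\rho$ changes the sign of the last three. So $\alpha=0$ in degree~2. In
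degree~1 we have $\alpha_\infty=c\,dt$, and
\[
0=\int_{\{t\le T\}}d{*\alpha}=\int_{\{T\}\times Y}*\alpha
\longrightarrow c\vol(Y),
\]
so again $\alpha=0$. The holonomy group of $M$ is connected, and (S3) finishes
the proof.
\end{proof}

\section{Existence of torsion-free $\Spin(7)$-structures}\label{existence}

Call a complete metric \emph{$Q$-bounded} if every geodesic ball of radius
$1/Q$ lies in a chart where $Q^{-1}\le(g_{ij})\le Q$ and
$|\partial g_{ij}|\le Q$. For a 4-form $\chi$, write
\[
\|\chi\|=\|\chi\|_{L^2}+\|d\chi\|_{L^{10}} .
\]

\begin{thrm}\label{exist}
For each $Q$ there are $\eps,C>0$ with the following property. Let $\tPhi$ be
a $\Spin(7)$-structure on $M$ whose metric is $Q$-bounded, and let $\psi$ be a
smooth 4-form with $d\tPhi+d\psi=0$ and $\|\psi\|\le\eps$.

(a) There is a smooth anti-self-dual 4-form $\eta$ satisfying
\begin{equation}\label{eqn}
d\eta=d\psi+dF(\eta),
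\end{equation}
such that $\Phi=\Theta(\tPhi+\eta)$ is torsion-free and
$\|\eta\|_{C^0}+\|\Phi-\tPhi\|_{C^0}\le C\|\psi\|$.

(b) If $\tPhi$ is asymptotically cylindrical and $\psi$ has compact support,
then $\eta$ and $\Phi-\tPhi$ are $O(e^{-\delta t})$ with all derivatives, for
every $\delta<\delta_Y$. In particular, $\Phi$ is asymptotically cylindrical
with the same limit as~$\tPhi$.
\end{thrm}

Here $F$ and the norms are those of $\tPhi$. We need the usual interior
estimates for a first order elliptic system $L$ on concentric balls
$B'\Subset B\subset\R^8$; see \cite[Chap.~6]{Mo}.
\begin{enumerate}
\item[(E1)] If $L$ has smooth coefficients, $u\in L^2$ and $Lu\in L^{10}$,
then
$\|u\|_{L^{10}_1(B')}\le C(\|Lu\|_{L^{10}(B)}+\|u\|_{L^2(B)})$. The constant
uses only a $C^1$ bound on the leading coefficients and a $C^0$ bound on the
others.
\item[(E2)] If $u\in L^{10}_1$, and $Lu$ and the coefficients of $L$ are in
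$C^{k,1/5}$, then
$\|u\|_{C^{k+1,1/5}(B')}\le C(\|Lu\|_{C^{k,1/5}(B)}+\|u\|_{L^2(B)})$. The
constant uses only a $C^{k,1/5}$ bound on the coefficients.
\end{enumerate}
In both, $C$ also depends on the balls and the ellipticity constant.
Derivatives of non-smooth forms are taken in the sense of distributions.

\begin{lem}\label{linear}
On any oriented Riemannian 8-manifold there is a linear map $T$ from $L^2$
4-forms to anti-self-dual $L^2$ 4-forms such that $dT\chi=d\chi$ and
$\|T\chi\|_{L^2}\le2\|\chi\|_{L^2}$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto the closure of
$\{d^*\beta:\beta\in C^\infty_c(\Lambda^5)\}$, and put $T=(1-*)P$. The form
$\chi-P\chi$ is orthogonal to every $d^*\beta$, so it is closed. The form
$*P\chi$ is a limit of exact forms, so it is closed too. Hence
$dT\chi=d\chi$. The other claims are clear.
\end{proof}

\begin{lem}\label{local}
If the metric is $Q$-bounded, then each anti-self-dual $\eta$ with
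$\|\eta\|<\infty$ satisfies
$\|\eta\|_{C^{0,1/5}}+\|\nabla\eta\|_{L^{10}}\le C(Q)\|\eta\|$.
\end{lem}

\begin{proof}
Take a maximal separated set of centres to cover $M$ by coordinate balls
$B_i'$ whose doubles $B_i$ lie in the given charts. The radius and the
multiplicity of the cover $\{B_i\}$ are controlled by~$Q$. Since
$(d+d^*)\eta=(1+*)d\eta$, (E1) gives
\[
\|\eta\|_{L^{10}_1(B_i')}\le
C\bigl(\|d\eta\|_{L^{10}(B_i)}+\|\eta\|_{L^2(B_i)}\bigr).
\]
The embedding $L^{10}_1(B_i')\subset C^{0,1/5}(B_i')$ yields the H\"older
bound. Summing tenth powers over $i$ and using $\ell^2\subset\ell^{10}$ yields
the bound on $\nabla\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
(a) Put $e=\|\psi\|$, and give the set
\[
\mathcal B=\{\eta\in L^2(\Lambda^4_-):\|\eta\|\le4e\}
\]
the $L^2$ metric. It is complete, because closed balls of $L^{10}$ are weakly
compact. By Lemma~\ref{local}, each $\eta\in\mathcal B$ has
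$\|\eta\|_{C^0}+\|\nabla\eta\|_{L^{10}}\le Ce$, so $F(\eta)$ is defined if
$\eps$ is small. Also $\|d\tPhi\|_{L^{10}}\le e\le1$. Thus \eqref{F1} and
\eqref{F2} give
\[
\|F(\eta)\|\le Ce^2,\qquad
\|F(\eta)-F(\eta')\|_{L^2}\le Ce\|\eta-\eta'\|_{L^2}
\qquad(\eta,\eta'\in\mathcal B).
\]
Lemma~\ref{linear} shows that $\|T\chi\|\le2\|\chi\|$. For small $\eps$, the
map $\eta\mapsto T(\psi+F(\eta))$ is therefore a contraction of $\mathcal B$
into itself. Its fixed point $\eta$ solves \eqref{eqn}. By \eqref{F} we have
$\Phi-\tPhi=\eta-F(\eta)$, which gives the uniform estimate and $d\Phi=0$.

To see that $\eta$ is smooth, write
$dF(\eta)=A(x,\eta)\nabla\eta+B(x,\eta)\eta$, where $A$ and $B$ are smooth and
$|A|\le C|\eta|$. Extend $A$ and $B$ to all forms by first projecting to
$\Lambda^4_-$. Then $\eta$ solves the linear system
\[
L\eta=(1+*)d\psi,\qquad L=d+d^*-(1+*)(A\nabla+B),
\]
which is uniformly elliptic for small $\eps$. If $\eta\in C^{k,1/5}$, then so
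are the coefficients of $L$, and $\eta\in C^{k+1,1/5}$ by (E2). The induction
starts by Lemma~\ref{local}.

(b) Far along the end $L\eta=0$, and the derivatives of $A$ and $B$ are
bounded independently of~$t$. The same induction then bounds every derivative
of $\eta$, and so of the coefficients of $L$, uniformly in~$t$. By (E2),
\begin{equation}\label{pointwise}
\sup_{\{t\}\times Y}|\nabla^k\eta|\le C_k\|\eta\|_{L^2([t-1,t+1]\times Y)} .
\end{equation}
In particular $\eta\to0$ as $t\to\infty$. The form $\xi=\eta-F(\eta)$ is in
$L^2$, is closed for large $t$, and satisfies $|\xi-\eta|\le o(1)|\eta|$.
Moreover, $\eta$ is anti-self-dual for a metric that converges to the product
metric. So Proposition~\ref{decay} applies to~$\xi$, and the right-hand side
of \eqref{pointwise} is $O(e^{-\delta t})$. The same decay follows for the
derivatives of $\xi=\Phi-\tPhi$.
\end{proof}

Rescaling gives \cite[Theorem~4.1]{Ko}, where the rate obtained is
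$\frac12\min\{\delta_M,\delta_Y\}$.

\begin{cor}\label{scaled}
Given $\lambda,\mu,\nu>0$, there are $s_0,C>0$ such that the following holds
for $0<s\le s_0$. Let $\tPhi$ be an asymptotically cylindrical
$\Spin(7)$-structure whose injectivity radius is at least $\mu s$ and whose
curvature is bounded by $\nu s^{-2}$. Let $\psi$ be a smooth compactly
supported 4-form with
\[
d\tPhi+d\psi=0,\qquad\|\psi\|_{L^2}\le\lambda s^{13/3},\qquad
\|d\psi\|_{L^{10}}\le\lambda s^{7/5}.
\]
Then \eqref{eqn} has a smooth anti-self-dual solution $\eta$ that is
$O(e^{-\delta t})$ with all derivatives for every $\delta<\delta_Y$. The
structure $\Phi=\Theta(\tPhi+\eta)$ is torsion-free, and
$\|\eta\|_{C^0}+\|\Phi-\tPhi\|_{C^0}\le Cs^{1/3}$.
\end{cor}

\begin{proof}
Multiply $\tPhi$ and $\psi$ by $s^{-4}$, so that the metric is multiplied by
$s^{-2}$. The new metric has injectivity radius at least $\mu$ and curvature at
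most $\nu$. By the harmonic coordinate estimates of~\cite{JK}, it is
$Q$-bounded with $Q=Q(\mu,\nu)$. The norms $\|\psi\|_{L^2}$ and
$\|d\psi\|_{L^{10}}$ are multiplied by $s^{-4}$ and $s^{1/5}$, so that now
$\|\psi\|\le\lambda(s^{1/3}+s^{8/5})$. Apply Theorem~\ref{exist} and scale
back. This leaves \eqref{eqn}, the pointwise norms of 4-forms and the product
$\delta_Yt$ unchanged.
\end{proof}

\section{Calabi--Yau orbifolds and their resolutions}\label{orbifolds}

We write $V^*$ for the smooth locus of an orbifold $V$.

\begin{defi}\label{config}
A configuration $(V,D,\Sigma,\rho)$ is \emph{admissible} if the following
hold.

(i) $V$ is a compact K\"ahler orbifold of complex dimension~4, and $V^*$ is
simply-connected. Its singular set is finite and non-empty, and each singular
point is modelled on $\C^4/\langle i\rangle$.

(ii) $D\subset V^*$ is a smooth simply-connected anticanonical divisor. The
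divisor $\Sigma=\sum n_i\Sigma_i$ on $D$ represents $D\cdot D$, that is,
$N_{D/V}\cong\mathcal O_D(\Sigma)$. Here $n_i>0$ and the $\Sigma_i$ are smooth
connected surfaces. If $\Sigma=0$, then $V^*\setminus D$ is simply-connected.

(iii) $\rho$ is an antiholomorphic involution of $V$ that preserves $D$ and
each $\Sigma_i$, and whose fixed set is the singular set.
\end{defi}

This is slightly weaker than \cite[Definition~5.8]{Ko}, which asks for
$V^*\setminus D$ to be simply-connected for every $\Sigma$.

List the $\Sigma_i$ with multiplicity as $S_1,\dots,S_m$. Blow these up in
turn, each inside the current proper transform of $D$, to get
$\sigma:\tV\to V$. Every proper transform is isomorphic to $D$, and we
identify the last one, $\tD$, with~$D$. The involution lifts to $\tV$, where we
still call it $\rho$, and it fixes only the singular points. Put
\[
W=\tV\setminus\tD,\qquad M_0=W/\rho .
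\]
Call $\kappa_D\in H^2(D;\R)$ \emph{extendable} if it is the restriction of a
K\"ahler class $\mathfrak k$ of $\tV$ and $\rho^*\kappa_D=-\kappa_D$. Since
$-\rho^*\mathfrak k$ is also a K\"ahler class, we may then average and assume
that $\rho^*\mathfrak k=-\mathfrak k$. In the same way $V$ has K\"ahler classes
$\kappa$ with $\rho^*\kappa=-\kappa$.

\begin{lem}\label{blowup}
(a) The divisor $\tD$ is anticanonical with trivial normal bundle, and $W^*$
is simply-connected.

(b) Let $\kappa$ be a K\"ahler class on $V$ with $\rho^*\kappa=-\kappa$. Then
$\kappa|_D$ is a limit of extendable classes. It is itself extendable if the
$\Sigma_i$ are pairwise disjoint. It is also extendable if every $[\Sigma_i]$
lies in the image of $H^2(V;\R)$, as happens when $D$ is ample.
\end{lem}

\begin{proof}
(a) The $j$th blow-up subtracts its exceptional divisor both from $-K$ and
from the pull-back of $D$, and so twists the normal bundle by
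$\mathcal O_D(-S_j)$. This proves the first claim. If $\Sigma=0$, the second
is a hypothesis. Otherwise, as $\tV^*$ is simply-connected, $\pi_1(W^*)$ is
normally generated by a meridian of~$\tD$. A fibre $\CP^1$ of the last
exceptional divisor meets $\tD$ once, transversely, so the meridian bounds a
disc in~$W^*$.

(b) Let $E_j$ be the pull-back to $\tV$ of the $j$th exceptional divisor. For
suitable $c_j>0$, the divisor $-\sum c_jE_j$ is relatively ample over $V$. So
for any real $(1,1)$-class $e$ on $V$ and small $u>0$, the class
$\sigma^*(\kappa+ue)-u\sum c_j[E_j]$ is K\"ahler. Its restriction to $D$ is
\[
\kappa|_D+u\Bigl(e|_D-\sum c_j[S_j]\Bigr).
\]
As $\rho^*[S_j]=-[S_j]$, taking $e=0$ proves the first claim. If the
$\Sigma_i$ are disjoint, the coefficients belonging to different $\Sigma_i$
can be rescaled independently. Arrange that $\sum c_jS_j=\Sigma$ and take
$e=c_1(V)$. In the last case, take for $e$ the $(1,1)$-part of a class
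restricting to $\sum c_j[S_j]$.
\end{proof}

\begin{rmk}\label{obstruction}
Suppose that $\Sigma=\Sigma_1+\Sigma_2$, that the components meet, and that
$[\Sigma_1]$ is not in the image of $H^2(V;\R)$. Any K\"ahler class on $\tV$
can be written as $\sigma^*e-u_1[E_1]-u_2[E_2]$. Its degree on the proper
transform of the first exceptional fibre over a point of
$\Sigma_1\cap\Sigma_2$ is $u_1-u_2$, so $u_1>u_2$. Its restriction to $D$ is
congruent to $(u_2-u_1)[\Sigma_1]$ modulo the image of $H^2(V;\R)$. Hence no
class restricted from $V$ is extendable, and the extension invoked in
\cite[Remark~5.6]{Ko} is not available. We do not know whether this case
occurs among admissible configurations.
\end{rmk}

Trivialize the normal bundle of $\tD$ holomorphically, with fibre coordinate
$z=e^{-t-i\vartheta}$. A tubular neighbourhood map then identifies the end of
$W$ with a half-cylinder over $S^1\times D$. Two such maps, both inducing the
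identity on the normal bundle, differ by
$(z,x)\mapsto(z+O(|z|^2),x+O(|z|))$. In cylindrical coordinates this is the
identity up to $O(e^{-t})$ with all derivatives. So the choice does not affect
the next statement.

\begin{thrm}[\cite{HHN}, Theorem~D; for orbifolds \cite{DY}, \S3.2]\label{CY}
Let $\tV$ be a compact K\"ahler 4-orbifold whose singularities are isolated and
modelled on $\C^4/\langle i\rangle$. Let $D\subset\tV^*$ be a smooth connected
anticanonical divisor with trivial normal bundle, and suppose that $\tV$ and
$\tV^*\setminus D$ are simply-connected. Let $\mathfrak k$ be a K\"ahler class
and let $\omega_D$ be the Ricci-flat K\"ahler form in $\mathfrak k|_D$. Then
$W=\tV\setminus D$ has a K\"ahler form $\omega\in\mathfrak k|_W$ and a
holomorphic volume form $\theta$, with a simple pole along $D$, such that
$3\,\theta\we\bar\theta=2\,\omega^4$. They converge exponentially, with all
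derivatives, to
\[
dt\we d\vartheta+\omega_D\qquad\text{and}\qquad(dt+i\,d\vartheta)\we\theta_D ,
\]
where $\theta_D$ is a holomorphic volume form on~$D$.
\end{thrm}

In our case $\tV$ is simply-connected because $\tV^*$ is, so
Lemma~\ref{blowup}(a) allows us to apply this result.

\begin{prop}\label{invariant}
If $\rho^*\mathfrak k=-\mathfrak k$, then $\rho^*\omega=-\omega$, and the phase
of $\theta$ can be chosen so that $\rho^*\theta=\bar\theta$. Consequently
$\Phi_W=\frac12\omega^2+\Re\theta$ descends to a torsion-free asymptotically
cylindrical $\Spin(7)$-structure on $M_0$, with cross-section
$Y=(S^1\times D)/\rho$.
\end{prop}

\begin{proof}
The holomorphic sections of the normal bundle of $\tD$ form a complex line,
and so do the meromorphic 4-forms with a simple pole along~$\tD$. On each line
$\rho$ induces an antilinear involution. After changing phases, we therefore
have $\rho^*z=\bar z$ and $\rho^*\theta=\bar\theta$. Define the tubular
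neighbourhood by a $\rho$-invariant K\"ahler metric, so that $\rho$ acts on the
end by $(t,\vartheta,x)\mapsto(t,-\vartheta,\rho x)$. Calabi's uniqueness
theorem on $D$ gives $\rho^*\omega_D=-\omega_D$.

Now $\omega'=-\rho^*\omega$ is a K\"ahler form with $\omega'^4=\omega^4$, and
$\gamma=\omega'-\omega$ is exact and decays exponentially. Write
$\gamma=d\alpha$ with $\partial_t\lrcorner\alpha=0$ on the end. Then
$\partial_t\alpha=\partial_t\lrcorner\gamma$, so $\alpha$ is bounded, and
Stokes' theorem gives $\int_W\gamma^k\we\omega^{4-k}=0$ for $k\ge2$. Hence
\[
f(u)=\int_W\bigl((\omega+u\gamma)^4-\omega^4\bigr)
\]
is linear in $u$. As $f(1)=0$, also $f(\frac12)=0$. The eigenvalues $\mu_j$ of
$\omega'$ relative to $\omega$ have product $1$, so
$\prod\frac12(1+\mu_j)\ge1$, with equality only if every $\mu_j=1$. Thus
$f(\frac12)=0$ forces $\omega'=\omega$.
\end{proof}

We next describe Joyce's model for the resolution \cite[\S\S4.2, 5.1]{Jo2},
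using the quaternionic expression for the Cayley form from~\cite{BH}. Let $p$
be a singular point, and let $\R^8$ be its uniformizing tangent space, with
complex structure~$I$. Lift $d\rho$ to an antilinear isometry $J$ of~$\R^8$.
Then $J^2$ lies in $\langle I\rangle$ and commutes with $J$, so $J^2=\pm1$. As
$p$ is an isolated fixed point, $J^2=-1$. Put $K=IJ$. The isotropy group of
$M_0$ at $p$ is $G=\{\pm1,\pm I,\pm J,\pm K\}$, which acts freely on~$S^7$.

Let $\omega_I,\omega_J,\omega_K$ be the three K\"ahler forms. At $p$ we have
$\theta=\frac c2(\omega_J+i\omega_K)^2$ with $|c|=1$, and
$J^*\theta=\bar\theta$ gives $c=\pm1$. Replacing $(J,K)$ by $(K,-J)$ if
necessary, we may take $c=1$. The value of $\Phi_W$ at $p$ is then
\begin{equation}\label{quat}
\Phi_p=\tfrac12(\omega_I^2+\omega_J^2-\omega_K^2)
=\tfrac12\omega_J^2+\Re\theta_J,\qquad
\theta_J=\tfrac12(\omega_I-i\omega_K)^2 .
\end{equation}
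Here $\theta_J$ is a complex volume form for $J$. So the same Cayley form also
arises from $J$, and we resolve using this second complex structure.

The blow-up $\hat X$ of $(\R^8,J)/\langle J\rangle$ at the origin is the total
space of $\mathcal O_{\CP^3}(-4)$. For $y\in\R^8$ put $r=|y|$ and
$\tau=\frac12\,y\lrcorner\,\omega_J$, so that $d\tau=\omega_J$. Calabi
\cite[p.~285]{Ca} showed that $\omega_X=d\bigl((1+r^{-8})^{1/4}\tau\bigr)$ and
$\theta_J$ extend to a complete Calabi--Yau structure on $\hat X$. The map $I$
induces an involution of $\hat X$ that sends $\omega_X$ to $-\omega_X$ and
$\theta_J$ to $\bar\theta_J$. It is free, because it preserves no $J$-complex
line in $\R^8$. Thus $\Phi_X=\frac12\omega_X^2+\Re\theta_J$ is a torsion-free
structure on the manifold $X=\hat X/I$, which resolves $\R^8/G$ and has
$\pi_1(X)=G/\langle J\rangle$. By \eqref{quat}, for $r>0$ we have
\begin{equation}\label{ALE}
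\Phi_X=\Phi_p+db,\qquad
b=\tfrac12\bigl((1+r^{-8})^{1/2}-1\bigr)\,\tau\we\omega_J .
\end{equation}
The form $b$ is $G$-invariant, and $\partial^kb=O(r^{-7-k})$ as $r\to\infty$.

We can now prove the main theorem.

\begin{thrm}\label{main}
Let $(V,D,\Sigma,\rho)$ be admissible. Then $M_0=(\tV\setminus\tD)/\rho$ has a
simply-connected resolution $M$ that carries asymptotically cylindrical metrics
with holonomy equal to $\Spin(7)$. For any extendable class $\kappa_D$, the
metric can be chosen with cross-section isometric to $(S^1\times D)/\rho$,
where $D$ has the Ricci-flat K\"ahler metric in~$\kappa_D$. This cross-section
has holonomy $\Z_2\ltimes SU(3)$.
\end{thrm}

\begin{proof}
Extendable classes exist by Lemma~\ref{blowup}(b). Fix one, and take the
corresponding $\Phi_W$ from Proposition~\ref{invariant}. Form $M$ by replacing
a ball about each singular point of $M_0$ by a region
$\{r\le\mathrm{const}\}$ in~$X$.

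Since $W^*$ is simply-connected, $\pi_1(M_0^*)=\Z_2$. At any singular point,
this group is generated by the image of $J\in G=\pi_1(S^7/G)$, because $J$
lifts~$\rho$. The map $G\to\pi_1(X)$ is onto and kills $J$. As there is at
least one singular point, van Kampen's theorem gives $\pi_1(M)=1$.

Near each singular point $p$ use normal coordinates $x$, with $|x|<r_0$, in
which $G$ acts linearly. The radial Poincar\'e lemma gives
$\Phi_W=\Phi_p+da$, with $a$ smooth, $G$-invariant and $O(|x|^2)$. Let $R$ be
large, and put $s=R^{-9}$ and $y=x/s$. In the coordinates $y$ we have
$s^{-4}\Phi_W=\Phi_p+da_s$, where $a_s$ has coefficients $s^{-1}a(sy)$. On the
annulus $R\le r\le2R$,
\begin{equation}\label{annulus}
|\partial^ka_s|+|\partial^kb|\le C(sR^{2-k}+R^{-7-k})=2CR^{-7-k},
\qquad k=0,1,2 .
\end{equation}
Fix a smooth function $h$ that is $0$ near $(-\infty,1]$ and $1$ near
$[2,\infty)$. Define a closed 4-form $\Xi$ on $M$ to be $\Phi_X$ on each region
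$r\le R$, to be
\[
\Phi_p+d\bigl(h(r/R)\,a_s+(1-h(r/R))\,b\bigr)
\]
on each annulus, and to be $s^{-4}\Phi_W$ elsewhere. By \eqref{annulus}, on the
annuli $\Xi-\Phi_p$ is $O(R^{-8})$ and its first derivatives are $O(R^{-9})$.
So $\tPhi=\Theta(\Xi)$ is defined for large $R$. The form $\psi=\Xi-\tPhi$
satisfies $d\tPhi+d\psi=0$. It is supported in the annuli, which have volume
$O(R^8)$, and there $|\psi|=O(R^{-8})$ and $|d\psi|=O(R^{-9})$. Hence
\[
\|\psi\|=O(R^{-4}).
\]

The metric $g(\tPhi)$ is $Q$-bounded with $Q$ independent of $R$. Indeed, on
$r\le R$ it is the fixed asymptotically locally Euclidean metric of~$X$. On
$R/2\le r\le r_0/2s$, its coefficients in the coordinates $y$ and their inverse
matrix are uniformly bounded in $C^1$. Outside the balls $|x|<r_0/4$, it is a
fixed asymptotically cylindrical metric enlarged by the factor $s^{-2}$.

For large $R$, Theorem~\ref{exist} therefore gives a torsion-free
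asymptotically cylindrical structure $\Phi$ on $M$ with the same limit as
$s^{-4}\Phi_W$. The structure $s^4\Phi$ has the required cross-section, and
both holonomy groups are given by Proposition~\ref{hol}.
\end{proof}

\section{An example}\label{example}

We check the hypotheses for one of the configurations in \cite[\S6]{Ko}. Let
$V$ be the weighted projective space $\CP^4_{1,1,1,1,4}$, and put
\[
D=\{z_0^8+z_1^8+z_2^8+z_3^8+z_4^2=0\},\qquad
\rho[z_0,\dots,z_4]=[\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_4].
\]
The only singular point of $V$ is $p=[0,0,0,0,1]$, which is modelled on
$\C^4/\langle i\rangle$. The smooth locus is the total space of
$\mathcal O_{\CP^3}(4)$, so it is simply-connected. On this locus $\rho$ covers
a free involution of $\CP^3$, so $p$ is its only fixed point.

The hypersurface $D$ is smooth, anticanonical and $\rho$-invariant, and it
misses~$p$. It is simply-connected by the Lefschetz theorem for weighted
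hypersurfaces \cite[\S3.2]{Dol}. The section $z_4^2$ of its normal bundle has
divisor $\Sigma=2\Sigma_1$, where $\Sigma_1$ is the Fermat octic surface, and
$\rho$ preserves $\Sigma_1$. The configuration is thus admissible. Here
$H_1(V^*\setminus D;\Z)=\Z_8$, which is the reason for the weaker hypothesis in
Definition~\ref{config}(ii).

By Lemma~\ref{blowup}(b), the restriction to $D$ of any K\"ahler class of $V$
is extendable. Theorem~\ref{main} now gives a simply-connected asymptotically
cylindrical 8-manifold with holonomy $\Spin(7)$.

\end{document}
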